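# Eigenstates across the non-Hermitian mobility edge and an overdamped Dirac cone in quasiperiodic Lieb lattices of any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobility edge (ME) divides a spectrum into extended and localized states. For non-Hermitian (NH) Lieb lattices with quasiperiodic vertex potentials, its position has been inferred from duality and tested numerically, but the behaviour of the eigenstates on its two sides has not been proved. Here we prove it in every dimension, for Diophantine frequencies, complex anisotropic potentials, nonreciprocal hopping and all phases. On a periodic lattice of side $L$, we determine the inverse participation ratio of individual eigenstates up to a factor that grows more slowly than any iterated logarithm. Matching upper and lower bounds give their localization lengths. We also find a second transition: at an exactly computed strength of the imaginary potential, the Dirac velocity diverges and the low-energy spectrum becomes purely imaginary. Beyond an explicit larger strength, all extended states have purely imaginary energies, and we obtain their density exactly.

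## 1. Introduction

Anderson localization [1] can be driven by quasiperiodicity as well as by disorder. The standard example is the Aubry–André–Harper (AAH) chain, whose transition was located by self-duality [2]. Duality exchanges the two sides of the transition but does not determine the eigenstates on either side. Even a positive Lyapunov exponent need not imply localization [3]. The AAH transition was proved by Jitomirskaya [4], and exact MEs were later proved for Hermitian chains [5].

In NH chains, transition points have been found for complex potentials and nonreciprocal hopping [6–8], and MEs become rings in the complex energy plane [9]. Rigorous spectral results exist for some classes of complex potentials [10]. For the AAH chain with complex coupling, Becker and Oltman recently treated frequency $1/L$ and unit coupling modulus, leaving other frequencies open [11].

Beyond one dimension, Wang et al. mapped a Lieb lattice with quasiperiodic vertex potentials to an AAH model [12]. Jiang, Zeng, Hu and Liu applied this mapping to the dissipative Lieb lattice (DLL), which has an imaginary potential of strength $\lambda$ [13]. They predicted an ME at $|E|=1/\lambda$, and reported that extended states have purely imaginary energies at large $\lambda$. Tao et al. extended the prediction to complex amplitudes and longer bonds [14], and Zhang, Li and Li treated Hermitian decorated networks in any dimension [15]. These works identify the ME with the self-dual locus and support this by numerics. The Hermitian theorems do not fill the gap, because the effective coupling is complex and depends on the unknown eigenvalue.

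Here we prove bounds on the eigenstates themselves, uniformly in the complex coupling (Theorem 1). They establish the predicted ME, extend it to anisotropic and nonreciprocal lattices, and control the finite-size corrections. We know of no earlier bounds of this kind for these models. We then derive a new transition of the DLL and prove the imaginary-spectrum observation of Ref. [13] (Theorem 2).

Section 2 defines the model. Section 3 treats the MEs and Sec. 4 the Dirac cone. Section 5 gives a realization with loss only, and Sec. 6 summarizes. The main proofs are in the appendices.

## 2. Model Hamiltonian

The $d$-dimensional Lieb lattice has vertices $n\in(\mathbb Z/L\mathbb Z)^d$ and one site $(n,j)$ on the bond from $n$ to $n+e_j$. We consider

$$
H=\sum_{n,j}\Big[J_j^+\big(c_n^\dagger c_{n,j}+c_{n,j}^\dagger c_{n+e_j}\big)+J_j^-\big(c_{n,j}^\dagger c_n+c_{n+e_j}^\dagger c_{n,j}\big)\Big]+\sum_nV_nc_n^\dagger c_n, \tag{1}
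$$

with

$$
V_n=\lambda\sum_{j=1}^d\big(a_je^{2\pi i\omega_jn_j}+b_je^{-2\pi i\omega_jn_j}\big). \tag{2}
$$

Here $\lambda>0$. The numbers $J_j^\pm\ne0$, $a_j$ and $b_j$ are complex, and $A_j=\max(|a_j|,|b_j|)>0$. The DLL has $J_j^\pm=1$, $a_j=ie^{i\theta_j}$ and $b_j=ie^{-i\theta_j}$ with real $\theta_j$.

Let $\|x\|_{\mathbb Z}$ be the distance from $x$ to the integers. We fix Diophantine frequencies $\alpha_j$, meaning that $\|k\alpha_j\|_{\mathbb Z}\ge c_0k^{-\tau}$ for some $c_0,\tau>0$ and all $k\ge1$. Almost all numbers and all quadratic irrationals qualify. To make the potential fit the periodic boundary conditions, we take

$$
\omega_j=p_j/L,\qquad \gcd(p_j,L)=1,\qquad |\omega_j-\alpha_j|\le L^{-1/2}. \tag{3}
$$

Such $p_j$ exist for all large $L$.

For a normalized right eigenstate $\psi$, the inverse participation ratio is $\mathrm{IPR}=\sum|\psi|^4$. Its fractal dimension is $\Gamma=-\ln\mathrm{IPR}/\ln[(d+1)L^d]$. The flat bands lie at $E=0$ and survive any vertex potential [12, 13], so we study $E\neq0$.

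## 3. Mapping and exact non-Hermitian mobility edges

Let $\phi_n$ be the vertex amplitudes. The amplitude on $(n,j)$ is then $(J_j^+\phi_{n+e_j}+J_j^-\phi_n)/E$. Eliminating it as in Refs. [12, 13] gives

$$
\sum_jh_j\phi=\Big(E^2-2\sum_jJ_j^+J_j^-\Big)\phi. \tag{4}
$$

The operator $h_j$ acts on the coordinate $n_j$ as the NH AAH chain

$$
(hu)_n=t_+u_{n+1}+t_-u_{n-1}+(a\zeta^n+b\zeta^{-n})u_n,\qquad \zeta=e^{2\pi i\omega}, \tag{5}
$$

with $t_\pm=(J_j^\pm)^2$, $a=\lambda Ea_j$, $b=\lambda Eb_j$ and $\omega=\omega_j$. We call an eigenstate a *product state* if $\phi_n=\prod_ju^{(j)}_{n_j}$, where each $u^{(j)}$ is an eigenvector of $h_j$.

**Lemma 1.** *Every eigenvalue $E\ne0$ has a product eigenstate. For each $L$ and all but finitely many $\lambda$, product states span every such eigenspace. If the $V_n$ are pairwise distinct, as they are for almost all phases, then for all but finitely many $\lambda$ every eigenstate with $E\neq0$ is a product state.*

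*Proof.* The eigenvalues of $\sum_jh_j$ are sums of eigenvalues of the $h_j$, which gives the first claim. Product states span the eigenspace whenever all $h_j$ are diagonalizable.

Write $h_j=T_j+gP_j$ with $g=\lambda E$. This matrix is diagonalizable for infinitely many $g$. Indeed, $P_j$ has simple spectrum if $|a_j|\ne|b_j|$, and $T_j$ does if $|J_j^+|\ne|J_j^-|$. Otherwise both are multiples of Hermitian matrices. The square-free part of the characteristic polynomial therefore annihilates $h_j$ identically in $g$. Hence $h_j$ is diagonalizable away from the finitely many zeros of the discriminant of that part.

Likewise, if the $V_n$ are distinct, $\sum_jh_j$ has simple spectrum for large $g$, and thus for all but finitely many $g$. Each exceptional $g$ allows finitely many $E$ in Eq. (4), and so finitely many $\lambda=g/E$. ∎

Define the radii and decay rates

$$
R_j=\frac{\max(|J_j^+|,|J_j^-|)^2}{\lambda A_j},\qquad \gamma_j^\pm=\ln\frac{\lambda A_j|E|}{|J_j^\mp|^2}. \tag{6}
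$$

Let $\log^*L$ be the number of times the logarithm must be applied to $L$ to reach a value at most 1. For example, $\log^*L\le4$ for $L\le10^{10^6}$.

**Theorem 1.** *Fix $d$, the $\alpha_j$, $\lambda$, the moduli of $J_j^\pm,a_j,b_j$, and $\delta>0$. There are constants $C,L_0$ such that the following holds for $L\ge L_0$ and every product eigenstate with $|E|\ge\delta$ and $|\ln(|E|/R_j)|\ge\delta$ for all $j$.*

*(a) Let $d_{\rm ext}$ be the number of $j$ with $|E|<R_j$. Then*

$$
C^{-\log^*L}\le L^{d_{\rm ext}}\,\mathrm{IPR}\le C^{\log^*L},\qquad \Gamma=\frac{d_{\rm ext}}d+O\Big(\frac{\log^*L}{\ln L}\Big). \tag{7}
$$

*(b) If $|E|<R_j$, the normalized factor $u^{(j)}$ obeys $|u_n^{(j)}|^2\le C^{\log^*L}/L$ at every site.*

*(c) If $|E|>R_j$, put $U_n=|u^{(j)}_n|+|u^{(j)}_{n+1}|$ for $n\in\mathbb Z$. Let $0<\epsilon<\delta/2$, and allow $C,L_0$ to depend on $\epsilon$. There is an $L$-periodic set $S\subset\mathbb Z$, with at most four points per period, such that*

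$$
L^{-C}\max_{m\in S}U_me^{-(\gamma_j^\pm+\epsilon)|n-m|}\le U_n\le L^{C}\max_{m\in S}U_me^{-(\gamma_j^\pm-\epsilon)|n-m|}, \tag{8}
$$

*where $\pm$ is the sign of $n-m$.*

*Proof.* Suppose $|E|>R_j$ and divide $h_j$ by $\lambda A_j|E|$. The proposition of Appendix A gives (c). It also gives $\|u\|_1\le M\|u\|_\infty$ for $u=u^{(j)}$, with $M=C^{\log^*L}$. If $\|u\|_2=1$, then $1\le\|u\|_1\|u\|_\infty\le M\|u\|_\infty^2$, so $M^{-2}\le\|u\|_4^4\le1$.

Suppose $|E|<R_j$. The unitary transformation $u_n=L^{-1/2}\sum_m\hat u_m\zeta^{mn}$ preserves the form (5) and sends $(t_+,t_-,a,b)$ to $(b,a,t_+,t_-)$. After rescaling, the proposition applies to $\hat u$. Thus $\|u\|_\infty\le L^{-1/2}\|\hat u\|_1\le ML^{-1/2}$. This proves (b) and gives $1/L\le\|u\|_4^4\le M^2/L$.

The IPR of $\phi$ is the product of the IPRs of its factors. Since $|E|\ge\delta$, restoring the bond amplitudes changes the 2-norm and the 4-norm by bounded factors. This proves (a). ∎

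The lattice therefore has up to $d$ concentric MEs $|E|=R_j$, and each direction that localizes lowers $\Gamma$ by $1/d$. The localization lengths to the right and left are $1/\gamma_j^\pm$ unit cells. For the DLL, all radii equal $1/\lambda$ and the length is $2/\ln|\lambda E|$ lattice spacings, as predicted in Ref. [13].

The restriction to product states is needed at degenerate energies. Take the DLL with $d=2$, even $L$, $\omega_1=\omega_2$ and $\theta_2=\theta_1+\pi$. Then $\phi_n=(-1)^{n_1}\delta_{n_1n_2}$ solves Eq. (4) at $E=\pm2$ for every $\lambda$, and it has $\Gamma\to1/2$.

The same proof covers the decorated lattices of Refs. [14, 15]. Replace each bond site by a fixed finite network, and keep $E$ a distance $\delta$ from the eigenvalues of the isolated networks. Elimination again yields a sum of chains (5), now with hoppings $t_{j,\pm}(E)$ and amplitudes $\lambda a_j,\lambda b_j$. Parts (a) and (b) hold with $|E|/R_j$ replaced by $\lambda A_j/\max_\pm|t_{j,\pm}(E)|$.

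## 4. The Dirac cone under dissipation

We now take the DLL in $d$ dimensions, with $L$ even and large. After multiplying $\phi_n$ by $(-1)^{n_1+\dots+n_d}$, Eq. (4) reads

$$
Q(E)\phi=0,\qquad Q(E)=K+i\lambda EW-E^2. \tag{9}
$$

Here $W_n=\sum_j2\cos(2\pi\omega_jn_j+\theta_j)$, and $K$ is the nonnegative lattice Laplacian. Its eigenvalues are $E_0(k)^2=\sum_j4\sin^2(k_j/2)$ for $k\in(2\pi/L)\mathbb Z^d$. At $\lambda=0$, the energies $\pm E_0(k)$ form a Dirac cone. Define

$$
\lambda_*=\Big(\sum_j\frac1{2\sin^2\pi\omega_j}\Big)^{-1/2},\qquad \mu=1-\frac{\lambda^2}{\lambda_*^2},\qquad s=\min_j|\sin2\pi\omega_j|. \tag{10}
$$

These converge to their values at $\omega_j=\alpha_j$. The limiting values are meant in conditions on $\lambda$ and in statements about $L\to\infty$.

Let $\mathcal N$ be the integrated density of states of $K+W$ on $\mathbb Z^d$ with frequencies $\alpha_j$. Up to an energy shift, this is the Hermitian AAH model at its self-dual point.

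**Theorem 2.** *The following statements hold for all phases $\theta_j$.*

*(a) There are $C,r_0>0$, independent of $L$, such that every eigenvalue with $0<|E|\le r_0$ satisfies*

$$
|\mu E^2-E_0(k)^2|\le C|E|^3 \tag{11}
$$

*for some $k$. If $\lambda\neq\lambda_*$, then for every nonzero $m\in\mathbb Z^d$ there are eigenvalues with $LE\to\pm2\pi|m|/\sqrt\mu$.*

*(b) If $\lambda<\lambda_*$, a fixed neighbourhood of zero contains no nonzero purely imaginary eigenvalue. If $\lambda>\lambda_*$, every eigenvalue with $|E|\le\frac{s}{5d}(1-\lambda_*/\lambda)$ is purely imaginary.*

*(c) If $\lambda>\lambda_*+5d/s$, every eigenvalue with $0<|E|<1/\lambda$ is purely imaginary. Their number per unit cell tends to $2\mathcal N(-\lambda^{-2})$ as $L\to\infty$. This density tends to $2\mathcal N(0)>0$ as $\lambda\to\infty$.*

The proof is in Appendix B. The Dirac velocity is thus exactly

$$
v=\big(1-\lambda^2/\lambda_*^2\big)^{-1/2}, \tag{12}
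$$

with no expansion in $\lambda$. Real quasiperiodic potentials are known to slow a Dirac cone [16]. Here the velocity grows, diverges at $\lambda_*$ and then becomes imaginary, so that long waves stop oscillating.

The potential of Ref. [13] has frequencies $\sqrt5-1$ and $\sqrt2$ per unit cell, for which Eq. (10) gives $\lambda_*\approx0.78$. Part (c) shows that the states inside the ME keep a finite share of the spectrum even as its radius shrinks to zero.

## 5. Experimental realization

Reference [13] proposes to realize the DLL through a Lindblad equation, whose evolution without jumps is generated by $H_{\rm eff}=H_0-i\sum_\nu L_\nu^\dagger L_\nu$. Here $H_0$ is the hopping term. Since $W$ changes sign, a scheme with loss only needs a uniform offset.

Take jump operators $\sqrt{\lambda(2d-W_n)}\,c_n$ on the vertices and $\sqrt{2d\lambda}\,c_{n,j}$ on the bonds. All rates are then nonnegative, and the single-particle Hamiltonian is $H_{\rm eff}=H-2id\lambda$. Both theorems apply with energies measured from $-2id\lambda$.

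## 6. Summary

We have proved the localization and delocalization of eigenstates on the two sides of the NH MEs of quasiperiodic Lieb lattices in every dimension. For the DLL, we have also found the exact threshold at which the Dirac cone becomes overdamped, and the density of states inside the ME at strong dissipation.

The results concern periodic lattices satisfying Eq. (3), uniformly in their size. They do not cover open boundaries, states on the MEs themselves, or the spectral type of the infinite operator. The constants in Theorem 1 are not explicit, and the threshold in Theorem 2(c) is only sufficient.

## Appendix A. The non-Hermitian AAH chain and its localization

**Proposition.** *Let $\alpha$ be Diophantine and $\delta>0$. Suppose that $\omega$ obeys Eq. (3), $\max(|a|,|b|)=1$ and $|t_\pm|\le e^{-\delta}$. For large $L$, every eigenvector of the periodic chain (5) satisfies*

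$$
\|u\|_1\le C^{\log^*L}\|u\|_\infty,
$$

*with constants depending only on $\alpha$ and $\delta$. If the $|t_\pm|$ are also bounded below, Eq. (8) holds with $\gamma^\pm=-\ln|t_\mp|$ and constants depending additionally on $\epsilon$ and that bound.*

The interpolation method in A.3 is Jitomirskaya's [4]. The treatment of reflection resonances scale by scale follows ideas of Refs. [17, 18]. Step A.1 combines Chambers' relation [19] with continuity of the Lyapunov exponent, as was done for the Hermitian chain in Ref. [20].

Let $hu=zu$, so that $|z|\le4$, and extend $u$ periodically to $\mathbb Z$. By reflection we may assume $|a|=1\ge|b|$. Fix $0<\epsilon\le\delta/48$. For large $L$, Eq. (3) gives

$$
\|k\omega\|_{\mathbb Z}\ge c_1k^{-\tau}\quad\text{for }1\le k\le(\ln L)^2,\qquad c_1=c_0/2. \tag{A1}
$$

### A.1. Upper bound on determinants

Define

$$
B(x)=\begin{pmatrix}z-ae^{2\pi ix}-be^{-2\pi ix}&-t_+t_-\\1&0\end{pmatrix},\qquad B_k(x)=B(x+(k-1)\omega)\cdots B(x).
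$$

For an interval $I$, let $D_I=\det(z-h_I)$, where $h_I$ has open ends. If $I=[n,n+k-1]$, then $D_I$ is the upper left entry of $B_k(n\omega)$. We claim that, for large $L$,

$$
\|B_k(x)\|\le Ce^{\epsilon k}\quad\text{for all }k\ge0\text{ and real }x. \tag{A2}
$$

We use two published results.

- For analytic one-frequency matrix cocycles, possibly singular, the Lyapunov exponent $\lim_kk^{-1}\int_0^1\ln\|B_k\|\,dx$ is jointly continuous in the frequency and the cocycle at every irrational frequency [21].
- For a continuous subadditive sequence $f_k$ over an irrational rotation, $\limsup_kk^{-1}\sup_xf_k\le\lim_kk^{-1}\int f_k\,dx$ [22].

The trace of $B_L(x)$ is a trigonometric polynomial of degree at most $L$. It is invariant under $x\to x+\omega$, so only the harmonics $0,\pm L$ occur. The latter two have coefficients of modulus $|a|^L$ and $|b|^L$. Moreover,

$$
0=\det(z-h)=\operatorname{tr}B_L(0)-t_+^L-t_-^L.
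$$

Hence $|\operatorname{tr}B_L(x)|\le6$. Since $|\det B_L|\le1$, the spectral radius of $B_L(x)$ is at most 7. The Lyapunov exponent at frequency $\omega$ is therefore at most $(\ln7)/L$.

If (A2) failed, there would be a sequence with $L\to\infty$ and $\sup_{k,x}e^{-\epsilon k}\|B_k(x)\|\to\infty$. Pass to a subsequence on which $(z,t_\pm,a,b)$ converges. By the first result, the limiting cocycle at frequency $\alpha$ has exponent at most zero. The second result, applied to $f_k=\max(0,\ln\|B_k\|)$, gives a $k_1$ with $\sup_x\|B_{k_1}\|<e^{\epsilon k_1}$ for this cocycle. This strict inequality also holds far along the subsequence. Submultiplicativity then gives (A2) there, a contradiction.

### A.2. A product estimate

For $N_0\le N\le L$, let $\ell=\ell(N)$ be the smallest even integer with $\epsilon\ell\ge\ln N$. If $N_0$ is large, then

$$
\sum_{m=0}^{\ell}\ln\max\big(|1-\rho\zeta^m|,1/N\big)\ge-2\epsilon\ell\qquad\text{for all }|\rho|\le1. \tag{A3}
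$$

To prove this, first replace the cutoff $1/N$ by a fixed $\eta\le1/2$. The function $\ln\max(|1-\rho e^{2\pi ix}|,\eta)$ is continuous in $(\rho,x)$, and its mean is nonnegative by Jensen's formula. Uniform equidistribution of $m\alpha$, together with $\ell|\omega-\alpha|\to0$, bounds the modified sum below by $-\epsilon\ell/2$.

Restoring the cutoff lowers the sum by $\int_{1/N}^\eta\nu(r)\,dr/r$, where $\nu(r)$ counts the $m$ with $|1-\rho\zeta^m|<r$. For $r\le1/2$,

$$
|1-\rho\zeta^m|<r\ \text{ and }\ |1-\rho\zeta^{m'}|<r\quad\Longrightarrow\quad\|(m-m')\omega\|_{\mathbb Z}<r, \tag{A4}
$$

because $|\rho|>1/2$ and $|1-e^{2\pi ix}|\ge4\|x\|_{\mathbb Z}$. By (A1), $\nu(r)\le1+\ell(r/c_1)^{1/\tau}$. The integral is thus at most $\ln N+\tau\ell(\eta/c_1)^{1/\tau}$. For small $\eta$ this is at most $3\epsilon\ell/2$, which proves (A3).

### A.3. Singular sites form at most four clusters

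Write $D_m=D_{[m-\ell,m+\ell]}$. Call a site $n$ *singular* if $|D_m|<e^{-9\epsilon\ell}$ for all $|m-n|\le\ell/2$. We consider two kinds of region $\Lambda$:

1. $\Lambda=\mathbb Z$, with $N=L$.
2. $\Lambda=[x-2\ell',x+2\ell']$, with $N=(\ell')^{\tau+1}$. Here $\ell'\le\ell(L)$ exceeds a large constant, so that $\ell(N)\le\ell'$.

We claim that, modulo $L$, the singular sites of $\Lambda$ lie within distance $\ell$ of at most four points.

Let $m_1,\dots,m_4$ lie within $\ell/2$ of $\Lambda$, and put $k=m_1+m_2-m_3-m_4$. Then either $k\equiv0\pmod L$ or $\|k\omega\|_{\mathbb Z}\ge1/N$. This follows from coprimality in the first case, and from (A1) and $|k|\le10\ell'$ in the second.

The potential $v_m=a\zeta^m+b\zeta^{-m}$ satisfies

$$
|v_m-v_{m'}|=|1-\zeta^{m'-m}|\,\big|1-(b/a)\zeta^{-m-m'}\big|. \tag{A5}
$$

For the sites just considered, the first factor is at least $1/N$ unless $m\equiv m'$. By (A4), the second is at least $1/N$ unless $m+m'$ lies in one exceptional residue class $\sigma$. If there is no such class, choose $\sigma$ arbitrarily.

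Next, $D_m$ is a polynomial of total degree $2\ell+1$ in $X=a\zeta^m$ and $Y=b\zeta^{-m}$. It depends on the hoppings only through $t_+t_-$, so reversing the interval shows that it is symmetric in $X,Y$. Since $XY=ab$, it is a polynomial of degree $2\ell+1$ in $v_m=X+Y$, with coefficients independent of $m$. Its leading coefficient is $-\prod_{|i|\le\ell}\zeta^i=-1$.

Suppose that $n,n'\in\Lambda$ are singular and that each of

$$
n-n',\qquad 2n-\sigma,\qquad 2n'-\sigma,\qquad n+n'-\sigma
$$

is farther than $\ell$ from $L\mathbb Z$. Let $\mathcal M$ consist of the two blocks of sites within $\ell/2$ of $n$ and of $n'$. It has $2\ell+2$ elements.

Fix $m\in\mathcal M$ and apply (A3) to both factors of (A5) on both blocks. The cutoff is active only in the first factor at $m'=m$. Removing the terms $m'=m$ costs at most a factor 2, so

$$
\prod_{m'\in\mathcal M\setminus\{m\}}|v_m-v_{m'}|\ge\tfrac12e^{-8\epsilon\ell}.
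$$

Lagrange's formula for the leading coefficient now gives

$$
1\le\sum_{m\in\mathcal M}\frac{|D_m|}{\prod_{m'\ne m}|v_m-v_{m'}|}\le4(\ell+1)e^{-\epsilon\ell},
$$

which is false for large $N_0$.

The sites with $2n-\sigma$ within $\ell$ of $L\mathbb Z$ lie within $\ell$ of $\lfloor\sigma/2\rfloor$ or $\lfloor(\sigma+L)/2\rfloor$, modulo $L$. If any other site $n\in\Lambda$ is singular, all remaining singular sites lie within $\ell$ of $n$ or $\sigma-n$, modulo $L$. This proves the claim.

### A.4. Decay away from singular sites

If $n$ is not singular, choose $|m-n|\le\ell/2$ with $|D_m|\ge e^{-9\epsilon\ell}$. Cramer's rule on $[m-\ell,m+\ell]$ gives

$$
D_mu_n=t_-^{k_-}D_{[n+1,m+\ell]}\,u_{n-k_-}+t_+^{k_+}D_{[m-\ell,n-1]}\,u_{n+k_+},
$$

where $k_\pm=\ell+1\pm(m-n)\ge\ell/2$. By (A2), both determinants on the right are at most $Ce^{2\epsilon\ell}$ in modulus. For large $N_0$ we have $2Ce^{11\epsilon\ell}\le e^{24\epsilon k_\pm}$, and therefore

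$$
|u_n|\le\max\big(r_-^{k_-}|u_{n-k_-}|,\ r_+^{k_+}|u_{n+k_+}|\big),\qquad r_\pm=e^{24\epsilon}|t_\pm|\le e^{-\delta/2}.
$$

Start at $n\in\Lambda$ with $u_n\neq0$. Iterate this bound until reaching a site $n'$ that is singular or outside $\Lambda$. The process ends because $u$ is bounded. Discarding the factors from backtracking gives

$$
|u_n|\le r_\mp^{|n-n'|}|u_{n'}|\le e^{-\delta|n-n'|/2}|u_{n'}|, \tag{A6}
$$

where $r_-$ is used for $n>n'$ and $r_+$ for $n<n'$.

### A.5. Iteration over scales

Take $\epsilon=\delta/48$ and $\|u\|_\infty=1$. Put

$$
Z(\ell)=\max_x\sum_{|n-x|\le\ell}|u_n|\ge1,\qquad \ell_0=\ell(L),\qquad \ell_{i+1}=\ell(\ell_i^{\tau+1}).
$$

Summing (A6) over one period, with $\Lambda=\mathbb Z$, gives $\|u\|_1\le CZ(\ell_0)$ by A.3. Summing it over $|n-x|\le\ell_i$, with $\Lambda=[x-2\ell_i,x+2\ell_i]$, gives

$$
Z(\ell_i)\le CZ(\ell_{i+1})+(2\ell_i+1)e^{-\delta\ell_i/2}\le C'Z(\ell_{i+1}).
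$$

This holds while $\ell_i$ exceeds a fixed constant. Since $\ell_{i+1}\le C\ln\ell_i$, that constant is reached after $O(\log^*L)$ steps. There $Z(\ell_i)\le2\ell_i+1$ is bounded, which proves the first assertion.

### A.6. The profile

The sequence $t_+^nu_n$ is propagated by the matrices $B(n\omega)$, and $\|B_k^{-1}\|=\|B_k\|/|t_+t_-|^k$. Hence (A2) gives

$$
U_n\ge C^{-1}U_me^{-(\gamma^\pm+\epsilon)|n-m|}\qquad\text{for all }n,m. \tag{A7}
$$

This implies the lower bound in Eq. (8).

For the upper bound, let $S$ be the periodic set of centres found in A.3 for $\Lambda=\mathbb Z$. The site $n'$ in (A6) lies within $\ell(L)=O(\ln L)$ of some $m\in S$. By (A7), replacing $|u_{n'}|$ by $U_m$ costs at most a factor $L^C$. So does replacing $n'$ by $m$ in the exponent. Running the argument with $\epsilon/24$ in place of $\epsilon$ completes the proof. ∎

## Appendix B. The mechanism of the overdamping transition

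We use the corrector method of homogenization theory. The count in B.3 follows eigenvalue curves, as is usual for wave equations with indefinite damping [23].

Let $(\nabla_j\varphi)_n=\varphi_{n+e_j}-\varphi_n$, so that $K=\sum_j\nabla_j^\dagger\nabla_j$. Put

$$
x_j=2\pi\omega_jn_j+\theta_j,\qquad w_j=\frac1{2\sin^2\pi\omega_j},\qquad w=\sum_jw_j=\lambda_*^{-2},\qquad f=\sum_jw_j\cos x_j.
$$

Then $Kf=W$, $|f|\le w$, and

$$
|\nabla f|^2-w=-\sum_jw_j\cos(2x_j+2\pi\omega_j),
$$

$$
fW-w=\sum_jw_j\Big(\cos2x_j+2\cos x_j\sum_{i\ne j}\cos x_i\Big).
$$

For vectors $\varphi,\varphi'$, set $\beta=\frac12(\|\nabla\varphi\|\|\varphi'\|+\|\varphi\|\|\nabla\varphi'\|)$. If $G$ does not depend on $n_j$ and $q=\pm1,\pm2$, summation by parts gives

$$
|\langle\varphi',Ge^{iqx_j}\varphi\rangle|\le\frac{\|G\|_\infty\,\beta}{|\sin\pi q\omega_j|}.
$$

Since $|\sin2\pi\omega_j|\ge s$ and $|\sin\pi\omega_j|\ge s/2$, it follows that

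$$
|\langle\varphi',(|\nabla f|^2-w)\varphi\rangle|\le\frac{w\beta}s,\qquad|\langle\varphi',(fW-w)\varphi\rangle|\le\frac{(4d-3)w\beta}s. \tag{B1}
$$

### B.1. Proof of Theorem 2(a)

Multiplication by $F=1-i\lambda Ef$ is invertible for small $E$. Expanding on each bond and using $Kf=W$ gives the identity

$$
FQ(E)F=\sum_j\nabla_j^\dagger F_nF_{n+e_j}\nabla_j+\lambda^2E^2fWF-E^2F^2.
$$

Write the right side as $K-\mu E^2+\mathcal R(E)$. The remainder is polynomial in $E$. It consists of a gradient term with coefficients $O(|E|)$, the term $\lambda^2E^2(fW-w)$, and a potential of size $O(|E|^3)$. With $P=(K+|E|^2)^{-1/2}$, Eq. (B1) therefore gives $\|P\mathcal RP\|\le C|E|$.

Consequently $K-\mu E^2+\vartheta\mathcal R$ is invertible for all $0\le\vartheta\le1$ whenever

$$
|E_0(k)^2-\mu E^2|>C|E|\big(E_0(k)^2+|E|^2\big)\quad\text{for all }k. \tag{B2}
$$

At an eigenvalue, (B2) fails for some $k$. If $C|E|\le1/2$, this forces $E_0(k)^2\le(2|\mu|+1)|E|^2$, and Eq. (11) follows.

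Conversely, draw a small fixed circle in the $LE$ plane around $\pm2\pi|m|/\sqrt\mu$. On this circle (B2) holds for large $L$. By the argument principle, the number of enclosed zeros of $\det(K-\mu E^2+\vartheta\mathcal R)$ does not depend on $\vartheta$. It is positive at $\vartheta=0$. Since the circle can be arbitrarily small, the stated eigenvalues exist.

### B.2. Proof of Theorem 2(b)

If $\mu>0$ and $E$ is purely imaginary, the left side of Eq. (11) is at least $\mu|E|^2$. This is impossible for small $E\ne0$.

Now let $\lambda>\lambda_*$. Take $E\neq0$ and a unit vector $\phi$ with $Q(E)\phi=0$, and put $\kappa=\|\nabla\phi\|$. We show that

$$
|E|\le\frac s{5d}\Big(1-\frac{\lambda_*}\lambda\Big)\quad\Longrightarrow\quad\kappa>|E|. \tag{B3}
$$

Suppose $\kappa\le|E|$. Pairing $Q(E)\phi=0$ with $f\phi$ gives

$$
\lambda|E|\,|\langle\phi,fW\phi\rangle|\le\kappa\|\nabla(f\phi)\|+w|E|^2.
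$$

The product rule and (B1) give

$$
\|\nabla(f\phi)\|\le w\kappa+\sqrt{w(1+\kappa/s)},\qquad\langle\phi,fW\phi\rangle\ge w\big(1-(4d-3)\kappa/s\big).
$$

Insert these bounds, divide by $w|E|$ and use $\sqrt{1+x}\le1+x/2$. The result is

$$
\lambda-\lambda_*\le|E|\Big[\frac{(4d-3)\lambda}s+\frac{\lambda_*}{2s}+2\Big].
$$

Since $w\le2d/s^2$, we have $2\le\sqrt{8d}\,\lambda_*/s\le(d+2)\lambda/s$. The bracket is therefore smaller than $5d\lambda/s$, which proves (B3).

Finally, the real part of $E^{-1}\langle\phi,Q(E)\phi\rangle=0$ reads $(\kappa^2/|E|^2-1)\operatorname{Re}E=0$. Thus $\kappa>|E|$ forces $\operatorname{Re}E=0$.

### B.3. Proof of Theorem 2(c)

If $\lambda>\lambda_*+5d/s$, then (B3) covers $0<|E|\le1/\lambda$. All these eigenvalues have the form $E=iy$ with $y$ real.

The matrix $Q(iy)=K-\lambda yW+y^2$ is Hermitian, so its eigenvalue branches can be chosen analytic in $y$. At a zero of a branch with $0<|y|\le1/\lambda$, its normalized eigenvector satisfies

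$$
y\,\langle\phi,\partial_yQ\,\phi\rangle=y^2-\kappa^2<0.
$$

Every such zero is therefore simple and is crossed downwards as $|y|$ grows. At $y=0$, all branches but one are positive. Also $\det(E-H)=\pm E^{(d-1)L^d}\det Q(E)$, so these zeros count eigenvalues of $H$ with multiplicity.

Up to an error of at most two, the number of eigenvalues with $0<|E|<1/\lambda$ thus equals the total number of negative eigenvalues of $K+W+\lambda^{-2}$ and $K-W+\lambda^{-2}$.

The normalized moments of both $K+W$ and $K-W$ converge to those of $d\mathcal N$, since $W\to-W$ is a shift of the phases. The integrated density of states of an ergodic lattice Schrödinger operator is continuous [24]. The density therefore tends to $2\mathcal N(-\lambda^{-2})$.

On $\mathbb Z^d$, the trial function $1-f$ has energy density $(1-f)(K+W)(1-f)=-fW+f^2W$, whose mean is $-w<0$. Truncating it to a large box shows that $K+W$ has spectrum below zero. Since the spectrum is the support of $d\mathcal N$, we obtain $\mathcal N(0)>0$. ∎
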